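\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{statement}{Statement}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\d{\delta}
\def\eps{\varepsilon}
\def\ka{\kappa}
\def\la{\lambda}
\def\pa{\partial}
\def\ph{\varphi}
\def\bu{\mathbf u}
\def\bv{\mathbf v}
\def\bw{\mathbf w}
\def\fa{\mathfrak a}
\def\fb{\mathfrak b}
\def\Complex{\mathbb C}
\def\const{\mathop{\rm const}}
\def\tr{\mathop{\rm tr}}

\title{Classification of integrable Volterra type lattices on the sphere.
Anisotropic case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\maketitle

\begin{abstract}
We classify the integrable vector Volterra lattices on the sphere whose
coefficients depend on any finite number of symmetric scalar products. At
most two products can occur. Besides Adler's isotropic lattices there are
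five equations: the anisotropic Heisenberg chain and four lattices which
appear to be new. We also prove that the integrability conditions are
sufficient: every lattice of the list, isotropic or not, belongs to an
explicit commutative hierarchy with local flows of all orders.
\end{abstract}

\section{Introduction}

We study the vector lattices
\begin{equation}\label{Vx}
 V_x=FV=fV_1+gV+hV_{-1},\qquad F=fT+g+hT^{-1},\qquad fh\ne0,
\end{equation}
where $f,g,h$ are scalar functions of $V_1,V,V_{-1}$. Here $T$ is the shift
of the discrete variable, and integer subscripts denote shifts. Our
assumptions are the following.

(i) The vector space carries symmetric bilinear forms $v,q^1,\dots,q^N$. The
coefficients of the lattice and of its symmetries are {\em local}, that is,
they are locally analytic functions of finitely many values
$v_{m,n}=v(V_m,V_n)$, $q^j_{m,n}=q^j(V_m,V_n)$, the same at all nodes.

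(ii) The dimension and the forms are arbitrary, so these values are
independent variables, apart from their symmetry and condition (iii).

(iii) The vectors lie on the sphere $v_{n,n}=1$.

We put $q=(q^1,\dots,q^N)$, $\bv=(v,q)$ and
\begin{gather*}
 u=v_{0,-1},\quad w=v_{1,-1},\quad r=q_{0,0},\quad y=q_{0,-1},\quad
 z=q_{1,-1},\\
 \bu=(u,y),\quad \bw=(w,z).
\end{gather*}
Condition (iii) gives $g=-fu_1-hu$. Two lattices are {\em equivalent} if
they are related by a scaling of $x$, the flip $V_n\to(-1)^nV_n$ and a
linear change of the forms. If this change replaces $v$ by $v'$, it is
accompanied by the substitution $V\to V/\sqrt{v'(V,V)}$; we call this a {\em
change of the sphere}.

The isotropic case $N=0$ was classified by Adler \cite{A08}, who combined
Yamilov's method for scalar lattices \cite{Y06} with the approach of Meshkov
and Sokolov to vector PDE \cite{MS}. He found all lattices which satisfy
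three pairs of necessary conditions and verified that each of them has one
higher symmetry. More is known for particular members of his list, such as
the Heisenberg chain \cite{RS} and a lattice for which Mikhailov, Papamikos
and Wang \cite{MPW} found a Lax pair and a master symmetry. The anisotropic
problem, with $N=1$, was left open in \cite{A08}. Its continuous counterpart
was studied in \cite{MS,MB}, but the only discrete example known to us is the
anisotropic Heisenberg chain \cite{A00}.

We strengthen the theorem of \cite{A08} in two ways. We solve the
classification problem for every $N$, and we construct an infinite
commutative hierarchy for every lattice found, including all the isotropic
ones. The necessary conditions thus become a criterion of integrability.

Section \ref{s:cond} recalls these conditions. They are solved in Section
\ref{s:an}, where the division into two cases follows \cite{A08}. The list
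and the main theorem are given in Section \ref{s:list}, and the hierarchies
are constructed in Section \ref{s:hier}.

\section{The necessary integrability conditions}\label{s:cond}

A {\em symmetry of order} $k$ is a flow $V_t=PV$ on the sphere which commutes
with (\ref{Vx}), where $P$ is a Laurent polynomial in $T$ with local
coefficients and extreme powers $T^{\pm k}$. The lattice is {\em integrable}
if it has symmetries of arbitrarily large order.

\begin{statement}[{\cite[Sect.~2]{A08}}]\label{st:nec}
If the lattice (\ref{Vx}) is integrable, then there are local functions
$\sigma^{(j)},\tilde\sigma^{(j)}$ such that
\begin{equation}\label{rs}
 D_x\rho^{(j)}=(T-1)\sigma^{(j)},\qquad
 D_x\tilde\rho^{(j)}=(T^{-1}-1)\tilde\sigma^{(j)},\qquad j=0,1,2,
\end{equation}
where
\begin{align*}
 \rho^{(0)}&=\log f, & \rho^{(1)}&=g+\sigma^{(0)}, &
 \rho^{(2)}&=hf_{-1}+\tfrac12(\rho^{(1)})^2+\sigma^{(1)},\\
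 \tilde\rho^{(0)}&=\log h, & \tilde\rho^{(1)}&=g+\tilde\sigma^{(0)}, &
 \tilde\rho^{(2)}&=fh_1+\tfrac12(\tilde\rho^{(1)})^2+\tilde\sigma^{(1)}.
\end{align*}
\end{statement}

This is stated in \cite{A08} for $N=0$. The derivation (see \cite{A14} for
the details of extracting a root of $P$) uses only the operator equation
$D_xP-D_tF=[F,P]$ and the fact that a $T$-invariant local function is
constant. It therefore holds for any $N$.

The set of conditions (\ref{rs}) is invariant under the reflection $n\to-n$
and under equivalence. In particular, a change of the sphere adds total
differences to $\rho^{(0)},\tilde\rho^{(0)}$ and leaves the other densities
unchanged.

We write $a\simeq b$ if $a-b\in{\rm Im}(T-1)$. Recall \cite{Y06,A08} that
$a\simeq\const$ if and only if all the variational derivatives $\d a/\d
X=\pa_X\sum_nT^n(a)$ vanish. In particular, suppose that $a\simeq0$ is a
Laurent polynomial in a shift invariant set of variables. Then the
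coefficients of a nonconstant monomial and of its shifts add up to zero after
being shifted back.

Let $\varrho$ be a conserved density, that is, $D_x\varrho\simeq0$. Fix one
of the forms, and suppose that $f,h,\varrho$ involve its values on $V_m,V_n$
only for $|m-n|\le j$. Then $D_x\varrho$ is linear in its values with
$|m-n|=j+1$. Collecting these terms, we get the following equations for the
component of $G$ which corresponds to this form:
\begin{alignat}{3}
\label{j2} j&=2:\qquad & f_1G+hG_1&=0,\qquad & G&=\d\varrho/\d\bw,\\
\label{j1} j&=1:\qquad & fG+hG_1&=0,\qquad & G&=\d\varrho/\d\bu,\\
\label{j0} j&=0:\qquad & fG+h_1G_1&=0,\qquad & G&=\d\varrho/\d r.
\end{alignat}
Any local solution of the equation
\begin{equation}\label{E}
 fE+hE_1=0
\end{equation}
depends only on $r_{-1},\bu,r$. Indeed, $E_1/E=-f/h$ involves only
$V_1,V,V_{-1}$, so $E$ involves only $V,V_{-1}$. The ratio of two solutions
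is $T$-invariant, hence constant. From now on $E$ denotes a nonzero solution
if there is one, and $E=0$ otherwise. The solutions of (\ref{j1}) are then
$\const\cdot E$, and those of (\ref{j2}) are $\const\cdot fE$. Similarly, the
components of a vector solution of (\ref{j0}) have constant ratios.

\section{Analysis of the integrability conditions}\label{s:an}

Throughout this section the conditions (\ref{rs}) are assumed to hold.

\subsection{First step}

\begin{statement}
Up to a change of the sphere, one of the following holds:
\begin{align*}
 \text{Case 1.}&\qquad f=a/D,\quad h=-a_1/D,\quad D=w-b,\quad
  a=a(r_{-1},\bu,r),\quad b_\bw=0;\\
 \text{Case 2.}&\qquad f_\bw=h_\bw=0.
\end{align*}
\end{statement}
\begin{proof}
Equation (\ref{j2}) for $\log f$ and $\log h$ gives $(1/f)_\bw=\la E$ and
$h_\bw=\tilde\la fhE$ with constant vectors $\la,\tilde\la$. Outside Case 2
we have $E\ne0$ and $h=-fE/E_1$, so that $\la\ne0$. It remains to integrate
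the first equation and to pass to the sphere of the form $\la\cdot\bv$.
\end{proof}

\subsection{Case 1: $f_\bw\ne0$}

Let $\pa^\pm_n$ be the derivation which sends $V_n$ to
$V_{n\pm1}-v_{n\pm1,n}V_n$ and annihilates the other vectors, and let
$\pa^\pm=\pa^\pm_0$. Explicitly,
\begin{equation}\label{d+}
\begin{gathered}
 \pa^+u=w-uu_1,\quad \pa^+u_1=1-u_1^2,\quad \pa^+r=2(y_1-u_1r),\\
 \pa^+y=z-u_1y,\quad \pa^+y_1=r_1-u_1y_1,\\
 \pa^+w=0,\quad \pa^+w_1=u_2-u_1w_1,\quad \pa^+w_{-1}=v_{1,-2}-u_1w_{-1},
\end{gathered}
\end{equation}
and $\pa^-$ is obtained by reflection. Since
$D_x=\sum(f_n\pa_n^++h_n\pa_n^-)$, the condition for $\rho^{(0)}$ reads
\begin{equation}\label{H}
 \frac{a\,\pa^+H-a_1\pa^-H}{D}\simeq0,\qquad H=\sum_n(\log a_n-\log D_n).
\end{equation}
No other condition is needed in this subsection.

It is convenient to write $V_{\pm1}=V\cos l^\pm+N^\pm\sin l^\pm$, where
$N^\pm$ are unit vectors orthogonal to $V$ with respect to $v$. Putting
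$c=v(N^-,N^+)$, we have
\[
 u=\cos l^-,\quad u_1=\cos l^+,\quad w=uu_1+c\sin l^-\sin l^+.
\]
The derivation $\pa^+_{-1}$ changes only $l^-$, and $\pa^-_1$ changes only
$l^+$. The derivation $\pa^+/\sin l^+$, which we denote by a dot, acts as
follows:
\begin{equation}\label{dot}
\begin{gathered}
 \dot V=N^+,\quad \dot N^+=-V,\quad \dot N^-=-cV-(N^+-cN^-)\cot l^-,\\
 \dot c=-(1-c^2)\cot l^-.
\end{gathered}
\end{equation}

\begin{statement}\label{st:1}
In Case 1 the lattice is equivalent to an isotropic one or to one of the
lattices $(A_1)$--$(A_3)$ of Section \ref{s:list}.
\end{statement}
\begin{proof}
{\em Reduction to two forms.} Equation (\ref{j1}) for $\log f$ and the forms
$q^j$ gives
\[
 a_y/a+b_y/D+T^{-1}(b_{y_1}/D)=\la/a
\]
with a constant vector $\la$. Hence $b$ does not depend on $y,y_1$, and
$a=\la\cdot y-\ph(r_{-1},u,r)$. We may assume that $\la\cdot y$ equals $y^1$
or $0$. For each form $q^j$ absent from $\la\cdot y$, equation (\ref{j0})
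holds with
\[
 G=\d\log a/\d r^j+T^{-1}(b_{r^j_1}/D)+b_{r^j}/D+T(b_{r^j_{-1}}/D).
\]
The terms with $1/(D_{-1}D)$, $1/D^2$, $1/(D_1D_2)$ show that $b$ does not
depend on $r^j_1,r^j,r^j_{-1}$. The term with $1/D$ then gives $\d\log a/\d
r^j=0$. This leaves two possibilities:

(I) only one form $q=q^1$ occurs, and $a=y-\ph(r_{-1},u,r)$;

(II) $b=b(u,u_1)$ and $a=\hat a(u)\,t(r)/t(r_{-1})$.

\smallskip
{\em Equations for type} (I). Take $a_n,D_n$ as variables in place of
$y_n,w_n$. By (\ref{d+}), $\pa^+a$ is affine in $a,a_1,D$; $\pa^+a_1$ in
$a_1$; $\pa^+D$ in $a_1,D$; $\pa^+D_1$ in $a_1,D_1$; and $\pa^+D_{-1}$ in
$a_1,D,D_{-1}$. They involve no other $a_n,D_n$. Therefore each of the
monomials $a/(a_1D)$, $a/D^2$, $a/(DD_1)$ and their reflections occurs in
(\ref{H}) only once, even up to shifts, while $1/D$ occurs twice. Thus, when
all $a_n$ and $D_n$ vanish,
\begin{gather}
\label{c1} \pa^+_{-1}a=\pa^-a=0,\\
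\label{c2} \pa^+_{-1}D=\pa^-_1D=0,\qquad \pa^+D=\pa^-D=0,\\
\label{c3} \pa^+a=\pa^-a_1.
\end{gather}
Put
\[
 \ka^\pm=q(V,N^\pm),\quad \tau^\pm=q(N^\pm,N^\pm),\quad \zeta=q(N^-,N^+),
 \quad Q^\pm=\begin{pmatrix}r&\ka^\pm\\ \ka^\pm&\tau^\pm\end{pmatrix}.
\]
The equation $a=0$ defines a hypersurface in the space of $(l^-,Q^-)$. By
(\ref{c1}), it is invariant under translations of $l^-$ and under rotations
of the basis $V,N^-$. So it is given by an equation
\[
 \Phi(\tr Q^-,\det Q^-)=0,\qquad d\Phi=\a\,d\tr+\b\,d\det\ne0.
\]
The trace and the determinant do not depend on the orthonormal basis, so
$a_1=0$ is the same equation for $Q^+$. The functions $\a,\b$ are constant on
a generic orbit of rotations and $r$ is not. Hence $\Phi_\tau=\a+\b
r\not\equiv0$.

Consider the manifold $a=a_1=D=\pa^+a=0$. These equations determine
$\tau^-,\tau^+,c,\zeta$, and $l^\pm,r,\ka^\pm$ serve as coordinates. By
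(\ref{c3}), $\pa^-a_1$ also vanishes on it. By the first pair of equations
(\ref{c2}), $c$ does not depend on $l^\pm$. Put
\[
 \eta=\begin{pmatrix}\eta'\\ \eta''\end{pmatrix}
  =\begin{pmatrix}\ka^+-c\ka^-\\ \zeta-c\tau^-\end{pmatrix},\qquad
 S=\begin{pmatrix}\a+\b\tau^-&-\b\ka^-\\ -\b\ka^-&\a+\b r\end{pmatrix}.
\]
Formulae (\ref{dot}) give
\[
 \dot r=2\eta'+2c\ka^-,\quad
 \dot\ka^-=\eta''+c(\tau^--r)-\eta'\cot l^-,\quad
 \dot\tau^-=-2c\ka^--2\eta''\cot l^-.
\]
The equation $\pa^+a=0$, that is $\dot\Phi=0$, therefore takes the form
\[
 (1,\,-\cot l^-)\,S\eta=0.
\]
It shows that $\zeta$ does not depend on $l^+$. The reflected equation
$\pa^-a_1=0$ shows that $\zeta$ does not depend on $l^-$. We may thus split
with respect to $\cot l^-$, which gives $S\eta=0$.

If $\det S\not\equiv0$, then $\ka^+=c\ka^-$ and, by reflection,
$\ka^-=c\ka^+$. This contradicts the independence of $\ka^\pm$. Hence $\det
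S=0$, which means that $\b\ne0$ and that $\mu=-\a/\b$ satisfies
$\mu^2-\mu\tr Q^-+\det Q^-=0$. On the curve $\Phi=0$ we have
$d\det=\mu\,d\tr$, so differentiation gives
\[
 (2\mu-\tr Q^-)\,d\mu=0.
\]
The eigenvalue $\mu$ is either double or constant.

\smallskip
{\em Double eigenvalue.} The discriminant of
$(r-\mu)(r_{-1}-\mu)-(\ph-\mu u)^2$ vanishes if and only if
\[
 2\ph=pr_{-1}+r/p,\qquad p+1/p=2u.
\]
Fix the signs of $l^\pm$ by $e^{il^-}=1/p$, $e^{il^+}=p_1$. Then
$\tau^\pm=r+2i\ka^\pm$. The equation $S\eta=0$ and its reflection become
\[
 \zeta-c\tau^-=i(\ka^+-c\ka^-),\qquad \zeta-c\tau^+=i(\ka^--c\ka^+).
\]
Subtraction gives $c=1$. Hence $b=\cos(l^+-l^-)$, and we obtain $(A_1)$.

\smallskip
{\em Constant eigenvalue.} Replacing $q$ by $q-\mu v$, we get $\det Q^-=0$.
Thus $\ph=\chi\chi_{-1}$ with $\chi^2=r$, and $\ka^\pm=\chi k^\pm$ with
$k^\pm=(\chi_{\pm1}-\chi\cos l^\pm)/\sin l^\pm$. Now $c=c(\chi,k^-,k^+)$ and
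\[
 \dot\chi=k^+,\quad \dot k^+=-\chi,\quad
 \dot k^-=-c\chi-(k^+-ck^-)\cot l^-.
\]
The equation $\pa^+D=0$ splits with respect to $\cot l^-$ into
\[
 k^+c_\chi-\chi c_{k^+}-c\chi c_{k^-}=0,\qquad (k^+-ck^-)c_{k^-}=1-c^2,
\]
and $\pa^-D=0$ gives the same equations with $k^\pm$ interchanged. If
$c^2=1$, we obtain $(A_2)$. Otherwise $k^\pm\ne ck^\mp$, and we put
\[
 \nu=\chi^2+\frac{(k^-)^2+(k^+)^2-2ck^-k^+}{1-c^2}.
\]
The second equation and its reflection give $\nu_{k^-}=\nu_{k^+}=0$, and then
the first one gives $\nu_\chi=0$. So $\nu$ is constant, and
\[
 (\nu-r)c=k^-k^+\pm\sqrt{((k^-)^2+r-\nu)((k^+)^2+r-\nu)}.
\]
This is $(A_3)$. A scaling of $q$ makes $\nu$ equal to $0$ or $1$.

\smallskip
{\em Type} (II). We show that $t$ is constant, so that the lattice is
isotropic. Suppose that it is not. In $H$ we may replace $a$ by $\hat a$, and
(\ref{H}) becomes $Ca\simeq0$, where $C=\pa^+H/D-T^{-1}(\pa^-H/D)$ does not
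depend on the $r_n$. Applying $\d/\d r$, we get $Ca=C_1a_1$, whence $C=0$.

The terms of $C$ with $1/(DD_1)$ and $1/(D_{-1}D_{-2})$ give the first pair
of equations (\ref{c2}). Hence $b=uu_1+c\sin l^-\sin l^+$ with a constant
$c$. The term with $1/D^2$ gives $c^2=1$, by (\ref{dot}). Finally, the term
with $1/D$ gives
\[
 cJ(u)\sin l^-+J(u_1)\sin l^++2\cot l^+=0,\qquad J=\hat a'/\hat a.
\]
Only the first summand depends on $u$, so $J(u)\sqrt{1-u^2}$ is constant.
But then $\cot l^+$ is constant, a contradiction.
\end{proof}

\subsection{Case 2: $f_\bw=0$}

\begin{statement}\label{st:abcd}
In Case 2, up to equivalence and reflection, one of the following holds,
where $\ph=\ph(r_{-1},r,r_1)$ and $U=1/E=u+\eps(r_{-1},r)$:
\begin{alignat*}{2}
 &\text{\rm(a)}\quad f=\ph/U_1,\quad h=-\ph/U;\qquad
 &&\text{\rm(b)}\quad f=\ph U,\quad h=-\ph U_1;\\
 &\text{\rm(c)}\quad f=\ph,\quad h=-\ph U_1/U;\qquad
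 &&\text{\rm(d)}\quad f,h\text{ depend only on }r_{-1},r,r_1.
\end{alignat*}
\end{statement}
\begin{proof}
Give $\bv_{m,n}$ the weight $m-n-1$ for $m>n$, and give $r_n$ the weight $0$.
Then $f,g,h$ have weight $0$, and $D_x$ raises the weight by at most one. Its
raising part $d$ acts by
\[
 dr=0,\qquad d\bv_{m,n}=f_m\bv_{m+1,n}+h_n\bv_{m,n-1}\quad(m>n).
\]
The density $\rho^{(j)}$ is a polynomial of weight at most $j$ in the
variables of positive weight. Let $\bar\rho^{(j)}$ and $\bar\sigma^{(j)}$ be
the components of $\rho^{(j)}$ and $\sigma^{(j)}$ of weights $j$ and $j+1$.
Then
\[
 d\bar\rho^{(j)}=(T-1)\bar\sigma^{(j)},\qquad
 \bar\rho^{(1)}=\bar\sigma^{(0)},\qquad
 \bar\rho^{(2)}=\tfrac12(\bar\rho^{(1)})^2+\bar\sigma^{(1)}.
\]

Put $X=(\log f)_\bu$ and $Y=(\log f)_{\bu_1}$. Equation (\ref{j1}) gives
$X+Y_{-1}=\la E$, and then $\bar\rho^{(1)}=fY_{-1}\cdot\bw-h_{-1}X\cdot
\bw_{-1}$. Equation (\ref{j2}) for $\rho^{(1)}$ gives $fY_{-1}-hX_1=\la'fE$.
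If $E=0$, then $X$ solves (\ref{E}), so $X=Y=0$. The same holds for $h$ by
reflection, and we have (d).

Let $E\ne0$. Then $(T-1)(X/E)=\la'-\la$, so $X/E$ is constant. Using also the
reflected argument and the relation $h=-fE/E_1$, we obtain
\[
 (\log f)_\bu=\a E,\quad (\log f)_{\bu_1}=\b E_1,\quad
 (\log h)_\bu=\g E,\quad (1/E)_\bu=\a-\g
\]
with constant vectors $\a,\b,\g$. In the variables $\Omega=fE\bw$ and
$\Theta=ff_1E\bv_{2,-1}$ we have $E\,d\bu=(T-1)\Omega_{-1}$ and
\[
 \bar\rho^{(1)}=\a\cdot\Omega_{-1}+\b\cdot\Omega,\qquad
 d\Omega=(T-1)\Theta_{-1}+\Omega\,(T-1)(\g\cdot\Omega_{-1}+\b\cdot\Omega).
\]
The terms of $d\bar\rho^{(1)}\simeq0$ which are quadratic in a single
$\Omega_n$ give $((\a+\b)\cdot\Omega)((\g-\b)\cdot\Omega)=0$.

Suppose that $\a+\b=0$. Then $\bar\sigma^{(1)}=d(\b\cdot\Omega_{-1})$ and
$\bar\rho^{(2)}\simeq(\b\cdot\Omega)\,\g\cdot(\Omega-\Omega_{-1})$. The terms
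with $\Theta$ in $d\bar\rho^{(2)}\simeq0$ show that
$\d\bar\rho^{(2)}/\d\Omega$ is $T$-invariant. Hence $\b=0$ or $\g=0$, that
is, $f$ or $h$ depends only on the $r_n$. After a reflection we may assume
that $\a=\b=0$. This is (d) if $\g=0$. Otherwise we get (c) on the sphere of
the form $\g\cdot\bv$.

Suppose that $\a+\b\ne0$, so that $\g=\b$. Equality of the mixed derivatives
of $\log f$ shows that $\a$ and $\b$ are collinear. Taking components along
their common direction, we may treat $\a,\b,\Omega,\Theta$ as scalars. Then
$d\Omega=(T-1)(\Theta_{-1}+\b\Omega\Omega_{-1})$ and
\[
 \bar\rho^{(2)}\simeq(\a+\b)(\Theta+\b\Omega\Omega_1)+\a\b\Omega\Omega_1
 +\tfrac12(\a^2+\b^2)\Omega^2.
\]
The monomial $\Theta\Omega_2$ enters $d\Theta$ with coefficient $\b$, and its
shift enters $d(\Omega\Omega_1)$ with coefficient $-1$. So its total
coefficient in $d\bar\rho^{(2)}$ is $-\a\b$. After a change of the sphere,
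$\a=0$ gives (a) and $\b=0$ gives (b).
\end{proof}

\begin{statement}\label{st:2}
In Case 2 the lattice is equivalent to an isotropic one or to $(A_4)$.
\end{statement}
\begin{proof}
Let $\varrho$ be a conserved density of weight $0$. By (\ref{j1}),
\begin{equation}\label{short}
 \d\varrho/\d\bu=\la E
\end{equation}
with a constant vector $\la$. In all the subcases (a)--(d), $f$ and $h$ are
free of the $y_n$. If $\varrho$ is free of them too, we regard $\la$ as a
scalar. Then $D_x\varrho\simeq\la Eu_x+G\cdot r_x$ with $G=\d\varrho/\d r$,
and (\ref{d+}) gives
\begin{equation}\label{short2}
 fG+h_1G_1=0,\qquad
 \la E_1(f+h_1)(1-u_1^2)+2fu_1\,G\cdot(r_1-r)\simeq0.
\end{equation}

(a) For $\varrho=\log f$ we have $\la=-1$ and $G=\d\log\ph/\d
r-\eps_r/U-(\eps_1)_r/U_1$. The first equation (\ref{short2}) says that $\ph
G=\ka$ is a constant vector. Hence $\eps$ is constant. The second equation
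requires that
\[
 (\ph_1-\ph)(1-u_1^2)/U_1^2+2\ka\cdot(r_1-r)\,u_1/U_1
\]
be independent of $u_1$. This means that
\[
 (1-\eps^2)(\ph_1-\ph)=0,\qquad \eps\,(T-1)(\ph-\ka\cdot r)=0.
\]
Either $\ph$ is constant and the lattice is isotropic, or $\eps=\pm1$ and
$\ph=\ka\cdot r+\const$. The latter gives $(A_4)$.

(b) For $\varrho=\log f$ we have $\la=1$ and $G=\d\log\ph/\d
r+\eps_r/U+(\eps_1)_r/U_1$. The equation $\ph GU=\ph_1G_1U_2$ implies that
$\eps$ is constant and $G=0$. The second equation (\ref{short2}) becomes
\[
 \ph\,\bigl((1-\eps^2)(U/U_1-U_1/U)+2\eps(U-U_1)\bigr)\simeq0.
\]
Hence $\eps^2=1$ and $\ph$ is constant, so the lattice is isotropic.

In (c) and (d), take again $\varrho=\log f$, for which $\la=0$. By
(\ref{short2}), $G$ has a constant direction and $G\cdot(r_1-r)=0$, so $G=0$.
Therefore $\log f=\const+(T-1)\theta(r_{-1},r)$. Up to an additive constant,
\[
 \rho^{(1)}=g+\theta_x\simeq g+\Lambda\cdot r_x,\qquad
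 \Lambda=\d\theta/\d r,\qquad
 \d\rho^{(1)}/\d y_1=2(f\Lambda+h_1\Lambda_1).
\]

(c) By (\ref{short}), the last expression cannot depend on $u_2$, so
$\Lambda=0$. Then $\rho^{(1)}\simeq g=\ph(\eps_1-\eps U_1/U)$, and
(\ref{short}) forces $\eps=0$. Now $g=0$ and $\log
h=\const+(T-1)(\theta+\log u)$, whence
\[
 \tilde\rho^{(1)}\simeq\const-u_x/u\simeq\const+\ph\,(u_1/u^2-1/u_1).
\]
This density violates (\ref{short}), so the subcase is empty.

(d) Here $\rho^{(1)}$ is linear in the $\bu_n$, so $\rho^{(1)}\simeq
E\la\cdot\bu$ by (\ref{short}). If this is nonzero, a change of the sphere
gives $\rho^{(1)}\simeq E(r_{-1},r)u$. For this density $G=E_ru+(E_1)_ru_1$,
and the first equation (\ref{short2}) shows that $E$ is constant. Then
$h=-f$, and the second equation shows that $f$ is constant.

If $\rho^{(1)}\simeq0$, the coefficients of $y_1$ and $u_1$ give
\[
 f\Lambda+h_1\Lambda_1=0,\qquad f+h_1=2f\Lambda\cdot(r_1-r).
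\]
Suppose that $\Lambda\ne0$. Then $\Lambda=\ka/\psi$ with a constant vector
$\ka$ and a scalar function $\psi$, and $\psi-\psi_1=2\ka\cdot(r_1-r)$. Thus
$\Lambda=-\frac12\pa_r\log(\ka\cdot r+C)$. Passing to the sphere of the form
$\ka\cdot q+Cv$ adds $\frac12\log(\ka\cdot r+C)$ to $\theta$. So we may
assume that $\Lambda=0$. Then $h=-f_{-1}$ and
$f=\const\cdot t(r_1)t(r_{-1})/t(r)^2$. Since $h$ does not depend on
$r_{-2}$, the function $t$ is constant. In both situations the lattice is
isotropic.
\end{proof}

\section{The list of integrable lattices}\label{s:list}

The lattices of Case 1 have the form
\begin{equation}\label{ab}
 V_x=\frac{a(V_1-u_1V)-a_1(V_{-1}-uV)}{w-b},
\end{equation}
and we list the functions $a,b$ for them. From now on $q$ is a single form,
so that $r=q(V,V)$ and $y=q(V,V_{-1})$ are scalars.

\medskip\noindent\hrulefill

\noindent{\bf List.} Anisotropic lattices, with $\chi^2=r$:
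\begin{align}
\tag{$A_1$}
 & a=y-\frac12\Bigl(pr_{-1}+\frac rp\Bigr),\quad
   b=\frac12\Bigl(pp_1+\frac1{pp_1}\Bigr),\quad p+\frac1p=2u;\\[0.4em]
\tag{$A_2$}
 & a=y-\chi\chi_{-1},\quad b=uu_1+ss_1,\quad s^2=u^2-1;\\[0.4em]
\tag{$A_3$}
 & a=y-\chi\chi_{-1},\quad
   b=uu_1+\frac{(\chi_1-u_1\chi)(\chi_{-1}-u\chi)+ss_1}{\nu-r},\\
\notag
 & \qquad s^2=\nu(u^2-1)+r+r_{-1}-2u\chi\chi_{-1},\quad \nu=0,1;\\[0.4em]
\tag{$A_4$}
 & V_x=r\Bigl(\frac{V_1-V}{u_1-1}-\frac{V_{-1}-V}{u-1}\Bigr).
\end{align}
Isotropic lattices, numbered as in \cite{A08}, with an arbitrary constant
$k$:
\begin{align}
\tag{$V_1$} & a=u-1/u,\quad b=uu_1;\\
\tag{$V_2$} & a^2-2kua+u^2-1=0,\quad b=uu_1-aa_1;\\
\tag{$V_3$} & a=u-1,\quad b=1;\\
\tag{$V_4$} & a=u-1,\quad b=uu_1-kaa_1+ss_1,\quad s^2=u^2-1-k(u-1)^2;\\
\tag{$V_6$} & V_x=\frac{V_1+\d V}{u_1+\d}-\frac{V_{-1}+\d V}{u+\d},\quad
 \d=0,-1.
\end{align}
\noindent\hrulefill\medskip

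The radicals $\chi_n$ and $s_n$ may be taken on one branch or on alternating
branches. We do not distinguish the lattices which differ only by this
choice.

\begin{theorem}\label{th}
Let the lattice (\ref{Vx}) satisfy the assumptions {\rm(i)--(iii)}, with any
$N\ge0$. The following properties are equivalent:
\begin{enumerate}
\item the lattice is integrable;
\item it satisfies the conditions (\ref{rs});
\item it is equivalent to a lattice from the List;
\item it is the first member of a sequence of pairwise commuting local flows
$V_{t_k}=P_kV$ on the sphere, of orders $k=1,2,3,\dots$
\end{enumerate}
\end{theorem}
\begin{proof}
The implication $4\Rightarrow1$ is trivial, and $1\Rightarrow2$ is Statement
\ref{st:nec}. Statements \ref{st:1} and \ref{st:2} reduce $2\Rightarrow3$ to
isotropic lattices. For these, the functions $\sigma^{(j)},
\tilde\sigma^{(j)}$ are isotropic as well, and we apply \cite[Theorem
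1]{A08}. It states that an isotropic lattice which satisfies (\ref{rs}) is,
up to a scaling of $x$ and the flip, one of $(V_1)$--$(V_4)$, $(V_6)$ or the
lattice
\begin{equation}\tag{$V_5$}
 a=u-1,\quad b=u+u_1-1-k\sqrt{u-1}\sqrt{u_1-1},\quad k=0,\pm2.
\end{equation}
The latter is already in our List: for $k=0$ it is $(V_2)$ with parameter
$1$, and for $k=\pm2$ it is $(V_4)$ with parameter $1$. Property 4 is
preserved by equivalence, so $3\Rightarrow4$ follows from Statements
\ref{st:hier} and \ref{st:pairs} below.
\end{proof}

\begin{remark}
The five anisotropic lattices are inequivalent to each other and to the
isotropic ones. In $(A_1)$--$(A_3)$ the form $v$ is singled out by the
dependence on $\bw$, while $a$ involves a second form. The lattice $(A_1)$ is
distinguished by the double eigenvalue. In $(A_2)$ and $(A_3)$ the condition
$\mu=0$ fixes $q$ up to a factor, so the alternatives $c^2=1$, $\nu=0$,
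$\nu\ne0$ are invariant. Finally, $(A_4)$ belongs to Case 2, where $v$ is
singled out by the dependence on $\bu$.
\end{remark}

The lattice $(A_4)$ is the anisotropic Heisenberg chain of \cite{A00,A08}. We
have not found $(A_1)$--$(A_3)$ in the literature.

\section{Higher symmetries}\label{s:hier}

We identify a series $\sum_iA_{0,i}T^i$ with the matrix
$A_{m,n}=T^m(A_{0,n-m})$ and denote transposition by $\top$. The symbol
$O(T^j)$ stands for a series which contains only powers $T^i$ with $i\ge j$.

Let $A,B$ be series with local coefficients whose lowest terms have degrees
$j$ and $j+1$. Both series
\[
 L=AB^{-1},\qquad M=B^{-1}A
\]
have local coefficients and begin with $T^{-1}$. Define
\begin{equation}\label{Pk}
 P_k=\bigl((M^k)_{<0}\bigr)^\top-(L^k)_{<0}+g^{(k)},\qquad k=1,2,\dots,
\end{equation}
where the subscript selects the negative powers of $T$ and the function
$g^{(k)}$ is fixed by the condition $v(V,P_kV)=0$. The flow $V_{t_k}=P_kV$ is
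local and has order $k$. For $k=1$ it is the lattice (\ref{Vx}) with
\begin{equation}\label{P1}
 f=\frac{A_{-1,0}}{B_{-1,1}},\quad h=-\frac{A_{0,1}}{B_{-1,1}}\quad(j=1);
 \qquad
 f=\frac{A_{0,0}}{B_{0,1}},\quad h=-\frac{A_{0,0}}{B_{-1,0}}\quad(j=0).
\end{equation}
Formula (\ref{Pk}) and the proof of commutativity follow the pattern of the
two-dimensional Toda hierarchy \cite{UT}; compare its reductions by
transposition \cite{KZ} and by factorization of the Lax operator \cite{BCRR}.
The new ingredient is the choice of $A,B$ as triangular parts of Gram
matrices.

\begin{statement}\label{st:hier}
For all $k$,
\begin{equation}\label{ord}
 P_kA+AP_k^\top=O(T^j),\qquad P_kB+BP_k^\top=O(T^{j+1}).
\end{equation}
If, moreover, for all $k$
\begin{equation}\label{star}
 D_{t_k}A=P_kA+AP_k^\top,\qquad D_{t_k}B=P_kB+BP_k^\top,
\end{equation}
then $D_{t_k}L=[P_k,L]$, and the flows commute.
\end{statement}
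\begin{proof}
We have $P_k=-L^k+R_k$ with $R_k=O(1)$, and $P_k^\top=M^k+O(1)$. Since
$L^kA=AM^k$ and $L^kB=BM^k$, this gives (\ref{ord}).

Equations (\ref{star}) imply $D_{t_k}L=[P_k,L]$ and $D_{t_k}M=[M,P_k^\top]$.
The first of these gives
\[
 Z:=D_{t_k}P_m-D_{t_m}P_k-[P_k,P_m]
   =D_{t_k}R_m-D_{t_m}R_k-[R_k,R_m]=O(1).
\]
The second gives $Z^\top=O(1)$ in the same way. So $Z$ is multiplication by a
function. The commutator of the two flows is the vector field $ZV$. It is
tangent to the sphere, and therefore $Z=0$.
\end{proof}

\begin{statement}\label{st:pairs}
Every lattice from the List has the form (\ref{P1}) for a pair $A,B$ which
satisfies (\ref{star}).
\end{statement}
\begin{proof}
We write $P,t$ for $P_k,t_k$. If a sequence of vectors evolves by $X_t=PX$,
then its Gram matrix $\Gamma$ with respect to any bilinear form satisfies
$\Gamma_t=P\Gamma+\Gamma P^\top$. In each case we will use (\ref{ord}) to
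split this equation into triangular parts.

\smallskip
{\em The scheme for the lattices} (\ref{ab}). Extend the vectors to
$X_n=(V_n,\xi_n)$, with $\xi_n$ in $\Complex^2$ or $\Complex^3$. Let
$\fa,\fb$ be bilinear forms on the extended space whose linear span is closed
under transposition. Impose the constraints
\begin{equation}\label{con}
 \fa(X_n,X_n)=\fb(X_n,X_n)=\fb(X_{n-1},X_n)=0
\end{equation}
and put $j=1$,
\[
 A=\sum_{i>0}\fa(X,X_i)T^i,\qquad B=\sum_{i>1}\fb(X,X_i)T^i.
\]
In the examples below, for generic $V_n$, the constraints are nondegenerate
and determine the sequence $\xi_n$ up to the choice of branches and a linear
transformation which preserves $\fa$ and $\fb$. The coefficients of $A,B$ are
thus local functions of the $V_n$. They do not change if all the $\chi_n$ or
all the $s_n$ change sign, so alternating branches do not spoil the shift
invariance.

The Gram matrix of a form from the span of $\fa,\fb$ is
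$\Gamma=\Gamma'+(\Gamma'')^\top$, where $\Gamma',\Gamma''$ are linear
combinations of $A,B$ with constant coefficients. Under the flow $X_t=PX$,
\[
 \Gamma_t=(P\Gamma'+\Gamma'P^\top)+(P\Gamma''+\Gamma''P^\top)^\top.
\]
By (\ref{ord}), the first summand is strictly upper triangular and the second
is strictly lower triangular. For the form $\fb$, the first summand is
$O(T^2)$. Hence the flow preserves the constraints (\ref{con}), and the upper
triangular parts give (\ref{star}).

It remains to present forms for which $\fa(X_{-1},X)=a$ and
$\fb(X_{-1},X_1)=w-b$. We specify symmetric forms by their quadratic forms.

\smallskip
{\em Lattices $(A_1)$, $(A_2)$.} Let $\xi=(\psi,\tilde\psi,\eta)$ and
$\fb=v-\psi\tilde\psi$. The constraints for $\fb$ give $\tilde\psi=1/\psi$
and $\psi/\psi_{-1}=p$ with $p+1/p=2u$. Hence
$b=\frac12(pp_1+1/(pp_1))$, which equals $uu_1+ss_1$ for $p=u+s$. The choice
$\fa=q-\psi\eta$ gives $\eta=r/\psi$ and the lattice $(A_1)$. The choice
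$\fa=q-\eta^2$ gives $\eta=\chi$ and the lattice $(A_2)$. The only freedom is
the scaling of $\psi$.

\smallskip
{\em Lattice $(A_3)$.} Take $\Complex^3$ with the standard scalar product and
a vector $e\ne0$ with $e\cdot e=\nu$. Put
\[
 \fb=v-\xi\cdot\xi,\qquad \fa=q-(e\cdot\xi)^2.
\]
The constraints are $\xi\cdot\xi=1$, $e\cdot\xi=\chi$, $\xi\cdot\xi_{-1}=u$.
They determine $\xi_0$ up to a rotation about $e$. The Gram determinant of
$e,\xi_{-1},\xi$ equals $-s^2$, so the choice $s=i\det(e,\xi_{-1},\xi)$ fixes
all the other $\xi_n$. The value $b=\xi_{-1}\cdot\xi_1$ is found from
\[
 -ss_1=\det(e,\xi_{-1},\xi)\det(e,\xi,\xi_1)=
 \det\begin{pmatrix}\nu&\chi&\chi_1\\ \chi_{-1}&u&b\\ \chi&1&u_1\end{pmatrix},
\]
and this is the formula in $(A_3)$.

\smallskip
{\em Lattices $(V_3)$, $(V_4)$.} Use the same constructions with $q=v$,
$\chi=1$ and any $\nu$, so that $a=u-1$. The construction for $(A_2)$ gives
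$(V_4)$ with $k=0$. That for $(A_3)$ with $\nu\ne1$ gives $(V_4)$ with
$k=1/(1-\nu)$. For $\nu=1$, the vectors $\xi_n-e$ lie alternately on the two
null lines of the plane $e^\perp$, and they are determined by $\xi_0$ through
$(\xi-e)\cdot(\xi_{-1}-e)=u-1$. Then $b=\xi_{-1}\cdot\xi_1=1$, which is
$(V_3)$.

\smallskip
{\em Lattices $(V_1)$, $(V_2)$.} On $\Complex^2$ take the symmetric form $Q$
with the matrix ${\rm diag}(1,\Delta)$ and the skew form
$\omega(\xi,\xi')=\det(\xi,\xi')$. Put
\[
 \fa=\omega,\qquad \fb=v-Q-\ka\omega.
\]
Their span is closed under transposition. Let $a=\omega(\xi_{-1},\xi)$ and
$c=Q(\xi_{-1},\xi)$. The constraints give
\[
 Q(\xi,\xi)=1,\quad c=u-\ka a,\quad c^2+\Delta a^2=1,\quad
 \xi=\begin{pmatrix}c&-\Delta a\\ a&c\end{pmatrix}\xi_{-1}.
\]
Matrices of this kind preserve $Q,\omega$ and act transitively on the
admissible values of $\xi_0$. Multiplying two of them, we get
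\[
 b=(cc_1-\Delta aa_1)+\ka(ac_1+ca_1)=uu_1-(\ka^2+\Delta)aa_1,
\]
where $(\ka^2+\Delta)a^2-2\ka ua+u^2-1=0$. This is $(V_2)$ for $\ka=k$,
$\Delta=1-k^2$, and $(V_1)$ for $\ka=1/2$, $\Delta=-1/4$.

\smallskip
{\em Lattice $(A_4)$, and $(V_6)$ with $\d=-1$.} The second one is the case
$q=v$ of the first. Take $j=0$ and
\[
 A=r+2\sum_{i>0}q_{0,i}T^i,\qquad B=\sum_{i>0}(v_{0,i}-1)T^i.
\]
The matrix $A+A^\top$ is the Gram matrix of $2q$. Hence $A_t-PA-AP^\top$ is
skew-symmetric. By (\ref{ord}) it is also upper triangular, so it vanishes.
Next, $\Gamma=B+B^\top$ has the entries $v_{m,n}-1$. By (\ref{ord}), the
diagonal of $P\Gamma+\Gamma P^\top$ is zero. Since $v(V,PV)=0$, this means
that $P$ annihilates constants. Therefore $\Gamma_t=P\Gamma+\Gamma P^\top$,
and the upper triangular part of this equation is (\ref{star}) for $B$.

\smallskip
{\em Lattice $(V_6)$ with $\d=0$.} Take $j=0$ and
\begin{equation}\label{last}
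 A=\sum_{i\ge0}v(V_i,V)T^i,\qquad B=\sum_{i>0}v(V,V_i)T^i.
\end{equation}
The Gram matrix of $v$ is $B+A^\top$, so that
\[
 B_t+A_t^\top=(PB+BP^\top)+(PA+AP^\top)^\top.
\]
By (\ref{ord}), the first summand on each side is strictly upper triangular
and the second is lower triangular. This gives (\ref{star}).
\end{proof}

\section{Concluding remarks}

The argument for the pair (\ref{last}) does not use the symmetry of the form.
Thus, for any bilinear form $\b$, the lattice
\[
 V_x=\frac{V_1-u_1V}{\b(V,V_1)}-\frac{V_{-1}-uV}{\b(V_{-1},V)},\qquad
 \b(V,V)=1,\quad 2u=\b(V,V_{-1})+\b(V_{-1},V),
\]
has commuting local symmetries of all orders. This is an example with an
asymmetric scalar product, of the kind asked for at the end of \cite{A08}. We
have not classified such lattices.

Theorem \ref{th} does not cover the lattices on the cone \cite{A08} or in the
free space \cite{AP}, where $g$ is an independent coefficient. The question
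of Hamiltonian structures raised in \cite{A08} is also not addressed here.
The Lax representation $L_x=[F,L]$, $L=AB^{-1}$, which is now available in a
uniform way for the whole List, may be a useful starting point for it.

\end{document}
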